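\documentclass[reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=false]{hyperref}

\title{A short proof of Goldman's CAT(0) theorem for Shephard groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\CAT}{\mathrm{CAT}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\hT}{\widehat\Theta}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}

\begin{document}

\begin{abstract}
Goldman proved that a Shephard group is $\CAT(0)$ if its finite-type subdiagrams
are those of the associated Coxeter group and none of them is $A_4(3)$. We give a
short proof of this theorem. The difficult case is the complex of the Hessian
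polyhedron. We map it to a spherical building and show that a closed geodesic of
length less than $2\pi$ would give a periodic solution of one of two recurrences
in $\C^3$, with too small a period. No combinatorial $\CAT(1)$ criterion and no
enumeration of faces is needed.
\end{abstract}

\maketitle

\section{Introduction}

The symmetry groups of Shephard's regular complex polytopes have presentations
like those of Coxeter groups, except that the generators need not be involutions
\cite{Cox}. Allowing arbitrary diagrams in these presentations leads to the
following class of groups.

An \emph{extended Coxeter diagram} $\Gamma$ is a finite simple graph with vertex
set $S$, vertex labels $p_s\in\{2,3,\dots,\infty\}$ and edge labels
$m_{st}\in\{3,4,\dots,\infty\}$, such that $p_s=p_t$ whenever $m_{st}$ is odd. Put
$m_{st}=2$ for distinct non-adjacent vertices. The \emph{Shephard group} of
$\Gamma$ is
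\[
 G_\Gamma=\big\langle\, S \ \big|\ s^{p_s}=1,\ \
 \underbrace{sts\cdots}_{m_{st}}=\underbrace{tst\cdots}_{m_{st}}\,\big\rangle ,
\]
where an infinite label imposes no relation. Changing every $p_s$ to $2$ gives a
Coxeter group $W_\Gamma$. For $T\subseteq S$ we write $\Gamma(T)$ for the full
subdiagram on $T$, and $G_T$, $W_T$ for the abstract groups it defines. Diagrams
which are paths are written in Coxeter's notation $p[m]q[m']\cdots$. For instance,
$A_3(3)=3[3]3[3]3$ and $A_4(3)=3[3]3[3]3[3]3$.

\subsection{Description of results}

Let
\[
 \mathcal S^f=\{\,T\subseteq S: W_T\text{ is finite}\,\},\qquad
 \mathcal S^{fs}=\{\,T\subseteq S: G_T\text{ is finite}\,\}.
\]
Goldman \cite{Gol} introduced an analogue $\Theta_\Gamma$ of the Davis complex,
recalled in Section~\ref{sec:complexes}, and proved the following.

\begin{thm}[Goldman]\label{thm:main}
Let $\Gamma$ be an extended Coxeter diagram which satisfies
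$\mathcal S^f=\mathcal S^{fs}$ and has no subdiagram $A_4(3)$. Then
$\Theta_\Gamma$ is $\CAT(0)$ in the Moussong metric, and $G_\Gamma$ acts on it
properly and cocompactly by isometries. In particular $G_\Gamma$ is a $\CAT(0)$
group.
\end{thm}

As in \cite{CD,Gol}, the theorem reduces to showing that the Milnor fiber
complexes of finite Shephard groups are $\CAT(1)$. Most of the work in \cite{Gol}
concerns $A_3(3)$. There, a $\CAT(1)$ criterion for complexes of $A_3$ simplices is
developed from the work of Charney \cite{Cha}, through a case analysis of the ways
a geodesic can cross the stars of vertices. Its hypotheses are then checked against
a table of the $27$ faces of the Hessian polyhedron.

We replace both steps by a direct argument. The complex maps to the building of
$\mathbb{CP}^3$, and a closed geodesic stays locally geodesic in the building
except where it makes an angle greater than $\pi$. If it is shorter than $2\pi$,
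this forces it to be an edge path. At each such angle, the two neighboring vertices
are exchanged by a half-turn of $\C^3$. The resulting linear relation prevents the
path from closing up in time. We also give a brief proof for the $2$-generator
groups, for which \cite{Gol} quotes a theorem of Sunday.

\begin{remark}
Several of the ideas are borrowed. The use of an ambient building and of turning
points is due to Haettel, Kielak and Schwer \cite{HKS}, who worked with
non-crossing partitions, following Brady and McCammond \cite{BM}. The reduction to
edge paths occurs, with a different proof, in \cite{Cha,Gol}. The holonomy argument
of Section~\ref{sec:rank2} is a discrete form of one of Panov \cite{Pan}, and
tilings are used for infinite $2$-generator Shephard groups in \cite{Gol2}. The
reduction to finite groups, and the descriptions of the complexes in
Sections~\ref{sec:Bn} and~\ref{sec:B3}, are Goldman's. We include proofs of these,
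so that no result of \cite{Gol} is assumed.
\end{remark}

\subsection{Organization of paper}

Section~\ref{sec:finite} recalls the finite Shephard groups, and
Section~\ref{sec:complexes} defines the complexes. Theorem~\ref{thm:main} is proved
in Section~\ref{sec:moussong}. The central argument is in Section~\ref{sec:A3}.

\section{Finite Shephard groups}\label{sec:finite}

Throughout this section $G_\Gamma$ and $W_\Gamma$ are finite. Define a Hermitian
form $H$ on $\C^S$ by $H(e_s,e_s)=1$, by $H(e_s,e_t)=0$ for non-adjacent vertices,
and by $H(e_s,e_t)=-h_{st}$ for adjacent ones, where $h_{st}>0$ and
\begin{equation}\label{eq:h}
 h_{st}^2=\frac{\cos(\pi/p_s-\pi/p_t)+\cos(2\pi/m_{st})}
               {2\sin(\pi/p_s)\sin(\pi/p_t)} .
\end{equation}
The \emph{reflection representation} of $G_\Gamma$ is given by
$s\xi=\xi+(e^{2\pi i/p_s}-1)H(\xi,e_s)e_s$.

The form $H$ is positive definite. Indeed, let $B$ be an invariant inner product.
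The eigenspaces of $s$ are $B$-orthogonal, so $B(\cdot,e_s)=b_sH(\cdot,e_s)$ with
$b_s>0$. Hermitian symmetry gives $b_s=b_t$ for adjacent vertices, so $H$ is a
positive multiple of $B$ on each component of $\Gamma$.

We use the classical classification, due to Coxeter for paths
\cite[Ch.~12--13]{Cox} and to Koster in general \cite{Kos}; see also
\cite[\S1.2]{Mil}.

\begin{thm}\label{thm:list}
Suppose $\Gamma$ is connected and some $p_s>2$. Then $\Gamma$ is one of
\begin{enumerate}
 \item $I_2(p,m,q)=p[m]q$, with $1/p+1/q+2/m>1$;
 \item $B_n(p,2)=p[4]2[3]\cdots[3]2$, with $n\geq 1$ vertices;
 \item $A_3(3)$, $B_3(2,3)=2[4]3[3]3$, or $A_4(3)$.
\end{enumerate}
For these diagrams, as for Coxeter diagrams, the reflection representation is
faithful. The group of $3[3]3$ has order $24$, and that of $B_n(p,2)$ is
$(\mathbb Z/p)\wr S_n$.
\end{thm}

Only Coxeter's part is really needed. If $\Gamma$ is not a path, then $W_\Gamma$
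has type $D$ or $E$ and all vertices have the same label $p$. A $D_4$ subdiagram
then gives the principal minor $1-3/(4\sin^2(\pi/p))$ of $H$, which is positive
only for $p=2$.

For $T\subseteq S$, the group $G_T$ acts on the subspace $\C^T\subseteq\C^S$ by its
own reflection representation. Hence $G_T\to G_\Gamma$ is injective.

\section{Complexes for Shephard groups}\label{sec:complexes}

\subsection{The Milnor fiber complex}

Let $G_\Gamma$ and $W_\Gamma$ be finite, and let $\Delta=\Delta_\Gamma$ be the
spherical fundamental simplex of $W_\Gamma$. Its facets are indexed by $S$ and meet
at angles $\pi/m_{st}$. For $x\in\Delta$, let $S(x)$ be the set of facets
containing $x$. The \emph{Milnor fiber complex} is the piecewise spherical complex
\[
 \hT_\Gamma=(G_\Gamma\times\Delta)/\!\sim,\qquad
 (g,x)\sim(g',x)\iff g^{-1}g'\in G_{S(x)} .
\]
Thus it is characterized by having an action of $G_\Gamma$ with strict fundamental
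domain $\Delta$ and point stabilizers $G_{S(x)}$. It is a round sphere if all
$p_s=2$, and it is the spherical join of the complexes of the components of
$\Gamma$. The link of the face with stabilizer $G_T$ is $\hT_{\Gamma(T)}$.

\subsection{The extended Davis complex}

Now let $\Gamma$ be any diagram with $\mathcal S^f=\mathcal S^{fs}$. Let $K$ be the
geometric realization of the poset $\mathcal S^f$, with vertices $v_T$. It is a
finite cone with apex $v_\varnothing$. Assign the group $G_{T_0}$ to the simplex
$T_0\subset\dots\subset T_k$. By Section~\ref{sec:finite} the natural maps between
these groups are injective, so we obtain a simple complex of groups $\mathcal G$
over $K$. Every generator and every defining relation of $G_\Gamma$ occurs in some
$G_T$ with $T\in\mathcal S^f$, so the direct limit of $\mathcal G$ is $G_\Gamma$.
The development of $\mathcal G$, once it is known to exist, is $\Theta_\Gamma$.
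Using the groups $W_T$ instead gives the Davis complex $\Sigma$ of $W_\Gamma$.

The \emph{Moussong metric} on $K$ is the piecewise Euclidean metric it has as the
fundamental chamber of $\Sigma$; see \cite[\S4.4]{CD} or \cite[Ch.~12]{Dav}. The
part of $K$ spanned by the subsets of $T$ is the intersection of a Coxeter polytope
of $W_T$, centered at $v_T$, with a Weyl chamber. The part spanned by the supersets
of $T$ is fixed by $W_T$ and meets this polytope orthogonally at $v_T$. So the link
of $v_T$ in $K$ is a spherical join $\Delta_{\Gamma(T)}*L_T$, and the local group
of a direction depends only on its component in $\Delta_{\Gamma(T)}$. It follows
that the links of $v_T$ in the local development of $\mathcal G$ and in $\Sigma$
are, respectively,
\begin{equation}\label{eq:links}
 \hT_{\Gamma(T)}*L_T\qquad\text{and}\qquad \mathbb S^{|T|-1}*L_T .
\end{equation}

\section{The Moussong metric}\label{sec:moussong}

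The theorem rests on the following lemma, whose proof occupies the four subsections
below.

\begin{lemma}\label{lem:key}
If $\Gamma$ is a diagram listed in Theorem~\ref{thm:list}, other than $A_4(3)$,
then $\hT_\Gamma$ is $\CAT(1)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, given Lemma~\ref{lem:key}]
A spherical join is $\CAT(1)$ if and only if its factors are
\cite[II.3.15]{BH}. By Moussong's theorem $\Sigma$ is $\CAT(0)$
\cite[Thm.~12.3.3]{Dav}, so its links are $\CAT(1)$, and by \eqref{eq:links} so is
each $L_T$. For $T\in\mathcal S^f$, the complex $\hT_{\Gamma(T)}$ is a join of
spheres and of complexes covered by Lemma~\ref{lem:key}. Hence
$\hT_{\Gamma(T)}*L_T$ is $\CAT(1)$.

A simple complex of groups over a simply connected finite piecewise Euclidean
complex is developable, with $\CAT(0)$ development, if the vertex links in its
local developments are $\CAT(1)$ \cite[II.5.2, II.12.28]{BH}. So $\Theta_\Gamma$
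exists and is $\CAT(0)$. The action of $G_\Gamma$ has finite stabilizers and the
finite complex $K$ as a fundamental domain, so it is proper and cocompact.
\end{proof}

\begin{remark}
The same reduction gives the cubulation theorem of \cite{Gol}, whose proof is
already short. Suppose $\mathcal S^f=\mathcal S^{fs}$, and that $\mathcal S^f$
contains every subset spanning no edge labeled $\infty$. Give $K$ its cubical
metric, so that the links \eqref{eq:links} are all-right. Then $L_T$ is flag by
hypothesis, and $\hT_{\Gamma(T)}$ is flag because it is a join of Coxeter complexes
and order complexes of regular complex polytopes \cite[\S12.1]{Cox}. By Gromov's
link condition, $\Theta_\Gamma$ is a $\CAT(0)$ cube complex.
\end{remark}

\subsection{The groups \texorpdfstring{$I_2(p,m,q)$}{I2(p,m,q)}}\label{sec:rank2}

Here $\hT_\Gamma$ is a graph with edges of length $\pi/m$, so we need the
following.

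\begin{prop}\label{prop:girth}
Every cycle in $\hT_\Gamma$ has at least $2m$ edges.
\end{prop}

\begin{proof}
Let $s,t$ be the generators, of orders $p\geq q$ with $p\geq3$. In the unit sphere
$\mathbb S^3\subset(\C^2,H)$ choose vectors $\bx,\by$ fixed by $s,t$ respectively,
with $H(\bx,\by)=h_{st}=\cos\theta$. Sending $\Delta$ to the great circle arc from
$\bx$ to $\by$ defines an equivariant map $\hT_\Gamma\to\mathbb S^3$. Since
$H(\bx,\by)$ is real, all edges are horizontal for the Hopf fibration
$\mathbb S^3\to\mathbb S^2$.

The arc projects to a segment $e$ of length $2\theta$ in the unit sphere
$\mathbb S^2$, and $s,t$ act as rotations through $2\pi/p$, $2\pi/q$ about its
ends. By \eqref{eq:h},
\[
 \cos2\theta=\frac{\cos(\pi/p)\cos(\pi/q)+\cos(2\pi/m)}{\sin(\pi/p)\sin(\pi/q)},
\]
so $e$ is the side opposite the angle $2\pi/m$ in a spherical triangle with angles
$\pi/p$, $\pi/q$, $2\pi/m$. Hence $e$ is an edge of the standard tiling of
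$\mathbb S^2$ by $m$-gons whose vertices have valences $p$ and $q$ alternately. The
$1$-skeleton $Y$ of this tiling is
\begin{itemize}
 \item the graph of the Platonic solid $\{m,p\}$, if $p=q$;
 \item the graph of $\{m/2,p\}$ with every edge bisected, if $q=2$ (for $m=4$,
 this means $p$ bisected meridians);
 \item the graph of the rhombic dodecahedron or triacontahedron, for $4[4]3$ and
 $5[4]3$.
\end{itemize}
In each case $Y$ has girth $m$. The rotations $s,t$ preserve $Y$ and cyclically
permute the edges at the ends of $e$. So the induced map $\hT_\Gamma\to Y$ is
locally injective.

A cycle in $\hT_\Gamma$ therefore gives a closed path in $Y$ without backtracking,
whose horizontal lift is closed. This path is not simple: the holonomy around a
simple closed curve enclosing area $A\in(0,4\pi)$ is $e^{\pm iA/2}\neq1$. So it
visits some vertex twice, and splits there into two closed paths, each with at
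least $m$ edges.
\end{proof}

\subsection{The groups \texorpdfstring{$B_n(p,2)$}{Bn(p,2)}}\label{sec:Bn}

Let $P$ be the tree formed by $p$ rays with a common endpoint, and identify one ray
with $[0,\infty)$. The group $(\mathbb Z/p)\wr S_n$ acts on $P^n$. The Weyl chamber
$\{0\leq x_1\leq\dots\leq x_n\}$ of type $B_n$ is a strict fundamental domain, and
the stabilizer of each of its points is generated by the standard generators fixing
that point. So $\hT_\Gamma$ is the link of the origin in $P^n$. This is a join of
$n$ discrete sets, and is $\CAT(1)$.

\subsection{The group \texorpdfstring{$A_3(3)$}{A3(3)}}\label{sec:A3}

Let $a,b,c$ be the generators in the order of the diagram, and put
$X=\hT_{A_3(3)}$. The triangle $\Delta$ has sides $a,b,c$, and opposite vertices
$\hat a,\hat b,\hat c$ with angles $\pi/3,\pi/2,\pi/3$. Call a vertex of $X$ a
\emph{corner} if it has type $\hat a$ or $\hat c$.

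The link of a corner is $\Lambda=\hT_{3[3]3}$, which is $\CAT(1)$ by
Proposition~\ref{prop:girth}. The link of any other point of $X$ is a circle of
length $2\pi$, a union of three arcs of length $\pi$ with common ends, or the graph
$K_{3,3}$ with edges of length $\pi/2$. These three links are $\CAT(1)$ and have
diameter $\pi$.

Put $\omega=e^{2\pi i/3}$. In suitable orthonormal coordinates, $a,b,c$ act on
$\C^3$ as the unitary reflections which multiply $(1,0,0)$, $(1,1,1)$, $(0,0,1)$
respectively by $\omega$. The vectors
\[
 \bu=(-1,1,0),\qquad \bv=(0,1,0),\qquad \bw=(0,1,-1)
\]
are fixed by the stabilizers $\langle b,c\rangle$, $\langle a,c\rangle$,
$\langle a,b\rangle$ of $\hat a,\hat b,\hat c$. Extending equivariantly, we attach
a vector $\bx$ to every vertex $x$ of $X$. Then
\begin{equation}\label{eq:gram}
 |\bx|^2=\begin{cases}2&\text{if $x$ is a corner,}\\ 1&\text{otherwise,}\end{cases}
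 \qquad\quad \langle\bx,\by\rangle=1\ \text{ if $x$ and $y$ are adjacent.}
\end{equation}

\begin{lemma}\label{lem:local}\leavevmode
\begin{enumerate}
 \item If $x$ is a corner, and the edges $xy$, $xy'$ are more than $\pi$ apart in
 its link, then $y$ and $y'$ have the same type and $\by+\by'=\bx$.
 \item If $y$ has type $\hat b$, and $yx$, $yx'$ are distinct edges leading to
 corners of the same type, then $\bx'-\by=\omega^{\pm1}(\bx-\by)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Exchanging the first and last coordinates exchanges $a$ with $c$ and $\bu$ with
$\bw$. So in both parts we may take $x=\hat a$.

(1) The graph $\Lambda$ is trivalent and bipartite, has $24/3=8$ vertices of each
type, and has no cycle with fewer than six edges. Let $\eta$ be its vertex given by
the edge $xy$. Exactly six vertices are two edges away from $\eta$, and each is the
image of $\eta$ under an element of order $3$ in $\langle b,c\rangle$. This leaves
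one further vertex $\eta^*$ of the same type as $\eta$. A vertex of the other type
has a neighbor different from $\eta^*$, so it is at most three edges from $\eta$.
Edges of $\Lambda$ have length $\pi/3$, so $xy'$ must be $\eta^*$.

On the plane $\bx^\perp$, the element $bc$ has trace $\omega$ and determinant
$\omega^2$, hence eigenvalues $-1$ and $e^{\pi i/3}$. So $z=(bc)^3$ acts on this
plane as $-1$. By \eqref{eq:gram}, the vector $\by-\bx/2$ is nonzero and lies in
$\bx^\perp$. It is negated by $z$, but cannot be negated by an element of order $1$
or $3$. Hence $z\eta=\eta^*$, and $\by'=z\by=\bx-\by$.

(2) We may also take $y=\hat b$. Then $x'=a^{\pm1}x$, and $a$ fixes $\bv$ and
multiplies $\bu-\bv=(-1,0,0)$ by $\omega$.
\end{proof}

Let $\mathcal B$ be the spherical building of points, lines and planes in
$\mathbb{CP}^3\supset\C^3$. Its chambers are isometric to $\Delta$. It is $\CAT(1)$,
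and two points at distance less than $\pi$ are joined by a unique geodesic, which
lies in an apartment \cite[II.10A.4--5]{BH}. An apartment is a round sphere in
which the points and planes are the eight vertices of an inscribed cube, and the
lines are the six face centers. Its edges are the edges of the cube and the halves
of the face diagonals.

Consider the chamber of $\mathcal B$ given by the affine flag
\[
 \{\bu\}\ \subset\ \bu+\C(1,0,0)\ \subset\ \{\,\xi:\langle\xi,\bw\rangle=1\,\}.
\]
Here $a$ moves only the point, $b$ only the line, and $c$ only the plane. So there
is an equivariant map $\phi\colon X\to\mathcal B$ taking $\Delta$ isometrically to
this chamber, with corners going to points and planes. The three triangles along an
edge of $X$ have distinct images. Thus $\phi$ is $1$-Lipschitz, and the maps it
induces on links are locally injective.

\begin{prop}\label{prop:A3}
The complex $X$ is $\CAT(1)$.
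\end{prop}

\begin{proof}
All links in $X$ are $\CAT(1)$, so it suffices to rule out a closed local geodesic
$\gamma$ of length $\ell<2\pi$ \cite[II.5.4]{BH}. Parametrize $\gamma$ periodically
by arc length. At each time, its two directions are at least $\pi$ apart in the
link. Say that $\gamma$ \emph{turns} when they are more than $\pi$ apart. This can
happen only at a corner.

\emph{Step 1: $\gamma$ turns in every open interval of length $\pi$.}
Where $\gamma$ does not turn, its two directions are joined in the link by a path
of length $\pi$ without backtracking. The image of this path does not backtrack,
and lies in a link of $\mathcal B$, a graph with no cycle shorter than $2\pi$. So
the image is a shortest path, and $\phi\gamma$ is locally geodesic at that time.
Local geodesics of length at most $\pi$ in a $\CAT(1)$ space are geodesics
\cite[II.1.4]{BH}. If $\gamma$ did not turn in $(t,t+\pi)$, we would get
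\[
 \pi=d_{\mathcal B}\big(\phi\gamma(t),\phi\gamma(t+\pi)\big)
 \leq d_X\big(\gamma(t),\gamma(t+\pi)\big)\leq\ell/2<\pi .
\]

\emph{Step 2: $\gamma$ is an edge path of one of two kinds.}
Let $(x_i)_{i\in\mathbb Z}$ be the successive corners at which $\gamma$ turns. By
Step 1, the arc from $x_i$ to $x_{i+1}$ maps to a geodesic of length less than
$\pi$ in $\mathcal B$. In an apartment, this geodesic joins two non-opposite
vertices of the cube, so it is an edge of the cube or a face diagonal. Accordingly
the arc is either
\begin{itemize}
 \item a single edge, of length $\alpha=\arccos(1/3)>\pi/3$; or
 \item a path $x_iy_ix_{i+1}$ of two edges and length $\pi-\alpha>\pi/2$, where
 $y_i$ has type $\hat b$ and $x_i,x_{i+1}$ have the same type.
\end{itemize}
By Lemma~\ref{lem:local}(1), consecutive arcs are of the same kind. Hence all are.

\emph{Step 3: neither kind closes up.}
Suppose the arcs are single edges. Lemma~\ref{lem:local}(1) gives
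$\bx_{i+1}=\bx_i-\bx_{i-1}$. The vectors $\bx_0,\bx_1$ are linearly independent by
\eqref{eq:gram}, so the sequence
\[
 \bx_0,\quad \bx_1,\quad \bx_1-\bx_0,\quad -\bx_0,\quad -\bx_1,\quad
 \bx_0-\bx_1,\quad\dots
\]
has least period $6$. Thus $\ell\geq6\alpha>2\pi$.

Suppose instead that the arcs are paths $x_iy_ix_{i+1}$.
Lemma~\ref{lem:local}(1) gives $\by_{i-1}+\by_i=\bx_i$. By \eqref{eq:gram} and
Lemma~\ref{lem:local}(2),
\[
 \langle\by_{i-1},\by_i\rangle=\langle\bx_i,\by_i\rangle-|\by_i|^2=0,\qquad
 \by_{i+1}=\bx_{i+1}-\by_i=\omega^{\pm1}\by_{i-1}.
\]
So $\by_1$ and $\by_3$ are orthogonal to $\by_0$, while $\by_2=\omega^{\pm1}\by_0$.
None of them equals $\by_0$, and thus $\ell\geq4(\pi-\alpha)>2\pi$. Both cases
contradict $\ell<2\pi$.
\end{proof}

\subsection{The group \texorpdfstring{$B_3(2,3)$}{B3(2,3)}}\label{sec:B3}

Let $r$ be the involutive automorphism of $G_{A_3(3)}$ which exchanges $a$ and $c$
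and fixes $b$. Eliminating $c=rar$ from the presentation of
$G_{A_3(3)}\rtimes\langle r\rangle$ leaves the relations
\[
 r^2=a^3=b^3=1,\qquad rara=arar,\qquad aba=bab,\qquad rb=br .
\]
So this group is $G_{B_3(2,3)}$. It acts on $X$, with $r$ reflecting $\Delta$ in
its axis of symmetry. The half of $\Delta$ bounded by the axis and the sides $a,b$
is a strict fundamental domain. Its angles are $\pi/4$, $\pi/3$, $\pi/2$, so it is
the $B_3$ triangle. Its sides have stabilizers $\langle r\rangle$,
$\langle a\rangle$, $\langle b\rangle$, and its vertices have stabilizers
$\langle r,a\rangle$, $\langle a,b\rangle$, $\langle r,b\rangle$. Hence
$\hT_{B_3(2,3)}$ is isometric to $X$, and is $\CAT(1)$ by
Proposition~\ref{prop:A3}.

All diagrams in Lemma~\ref{lem:key} have now been treated, and
Theorem~\ref{thm:main} is proved.

\end{document}
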